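# Lipschitz compactness for surfaces of bounded integral curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the metrics of bounded integral curvature on a closed surface that have bounded total curvature, area bounded above and below, and a uniform local isoperimetric inequality. We prove that they form a compact class, in which convergence is realized by uniformly bi-Lipschitz homeomorphisms. The asymptotic distortion at a point is at most a constant times the curvature concentrating there. No smallness of the positive curvature is assumed. Given the curvature bound, the other two hypotheses are necessary and sufficient for uniform bi-Lipschitz equivalence with a smooth surface. This weakens the hypotheses and strengthens the conclusion of Debin's compactness theorem, and it removes the threshold $2\pi$ from Burago's bi-Lipschitz theorem.

## 1. Introduction

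Fix a closed connected surface $\Sigma$, orientable or not. A metric of *bounded integral curvature* (BIC) is a length metric that induces the topology of $\Sigma$ and is a uniform limit of Riemannian distances with bounded $\int|K|\,dA$. It has a curvature measure $\omega=\omega^+-\omega^-$, and its area is the two-dimensional Hausdorff measure. See [Re, Tr, Fi].

### Known results

* **Debin** [De] considers the class $\mathcal M_\Sigma(A,c,\varepsilon,\delta)$, with $\varepsilon<c$, defined by three conditions: $\omega^+(B(x,\varepsilon))\le 2\pi-\delta$ for all $x$; every closed ball of radius less than $c$ is a closed disc; the area is at most $A$. Every sequence in this class subconverges uniformly, up to diffeomorphisms, to a BIC metric.
* **Bonk and Lang** [BL] show that a complete BIC plane with $\omega^+<2\pi$ and $\omega^-<\infty$ is quantitatively bi-Lipschitz to $\mathbb R^2$.
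* **Burago** [Bu] proves Gromov–Hausdorff compactness and uniform bi-Lipschitz equivalence for closed surfaces of fixed topology. He bounds the diameter and $\omega^-$, and assumes that every short Jordan curve bounds a disc $D$ with $\omega^+(D)\le2\pi-\delta$. He also shows that a surface without cusps is a Lipschitz limit of suitably chosen polyhedra.
* **Chen and Li** [CL] globalize Reshetnyak's convergence theorem. They obtain uniform convergence in fixed or convergent conformal classes, provided less than $2\pi$ of positive curvature concentrates at each point.
* **Shioya** [Sh] and **Dott** [Do] describe Gromov–Hausdorff limits under a total curvature bound. Under uniform semi-local simple connectivity, Dott also obtains local uniform convergence away from the closure of the cut points of the limit. These results give no Lipschitz control.

### Results

Let $\mathcal C=\mathcal C_\Sigma(\Omega,A,c,\lambda)$ be the class of BIC metrics on $\Sigma$ such that

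1. $|\omega|(\Sigma)\le\Omega$;
2. $A^{-1}\le\operatorname{Area}(\Sigma)\le A$;
3. every Jordan curve of length $\ell<c$ bounds a closed disc of area at most $\lambda\ell^2$.

We call these conditions (C1), (C2) and (C3).

**Theorem 1 (compactness).** *There is $C=C(\Sigma,\Omega,A,c,\lambda)$ with the following property. Let $d_m\in\mathcal C$. After passing to a subsequence, there are $d\in\mathcal C$, a measure $\nu\ge0$ of mass at most $\Omega$, and homeomorphisms $\varphi_m$ of $\Sigma$ such that the metrics $\tilde d_m=\varphi_m^*d_m$, with curvatures $\tilde\omega_m$, satisfy:*

**(a)** *$\tilde d_m\to d$ uniformly, and $C^{-1}d\le\tilde d_m\le Cd$.*

**(b)** *$\tilde\omega_m$ converges weakly to the curvature of $d$, and $|\tilde\omega_m|$ converges weakly to $\nu$.*

**(c)** *For each $x\in\Sigma$ and $\eta>0$ there is a neighbourhood $U$ of $x$ such that, for all large $m$ and all distinct $y,z\in U$,*
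$$\Big|\log\frac{\tilde d_m(y,z)}{d(y,z)}\Big|\le C\,\nu(\{x\})+\eta .$$

**(d)** *The $\tilde d_m$-length of every curve converges to its $d$-length. The area measures converge in total variation.*

**Corollary 2 (Lipschitz convergence).** *In Theorem 1, let $\omega_m$ be the curvature of $d_m$ and put $\Theta=\lim_{\rho\to0}\limsup_m\sup_x|\omega_m|(B_{d_m}(x,\rho))$. Then*
$$\limsup_{m\to\infty}\ \sup_{y\ne z}\Big|\log\frac{\tilde d_m(y,z)}{d(y,z)}\Big|\le C\,\Theta .$$
*In particular, if the curvature does not concentrate, the subsequence converges in the Lipschitz topology, as in the Cheeger–Gromov theorem.*

**Theorem 3 (characterization).** *Let $g_0$ be a smooth metric on $\Sigma$, and let $\mathcal F$ be a family of BIC metrics satisfying (C1). The members of $\mathcal F$ are uniformly bi-Lipschitz homeomorphic to $(\Sigma,g_0)$ if and only if they satisfy (C2) and (C3) with uniform constants.*

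Each of Debin's classes lies in some $\mathcal C$, and Theorem 1 implies his theorem (Section 6). The following points are new.

* Uniform bi-Lipschitz control holds even when arbitrarily large positive curvature concentrates at a point. The threshold $2\pi$ is replaced by a necessary and sufficient condition.
* The maps realizing the convergence satisfy the local estimate (c), whose linear order is optimal. This gives Lipschitz convergence when $\Theta=0$, and it gives (d) in all cases.

The limit also stays in the class, with the same constants. Bare uniform convergence is close to the results of [Sh, Do] and is not the main point here.

The key construction works in every dimension and has a further consequence.

**Theorem 4.** *Let $n\ge2$, $N\ge1$ and $0<\alpha\le1$. Let $\mu$ be a signed measure on $\mathbb R^n$ with $|\mu|(\mathbb R^n)\le N$, $\mu^+(\mathbb R^n)\le1-\alpha$ and $\int\log^+|w|\,d|\mu|<\infty$. Put $u(x)=-\int\log|x-w|\,d\mu(w)$. Then there is a quasiconformal homeomorphism $\Phi$ of $\mathbb R^n$ such that, for almost every $x$ and all $v$,*
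$$L^{-1}e^{u(x)}|v|\le|D\Phi(x)v|\le Le^{u(x)}|v|,\qquad \log L=6(N/\alpha)e^{N/\alpha}.$$

Bonk, Heinonen and Saksman [BHS] obtained such maps when the total variation of $\mu$ is small. Wang [Wa] reached the sharp threshold for smooth normal metrics, with constants depending on the metric. The planar case goes back to [BL]. Theorem 4 gives uniform constants up to the threshold $1$ in all dimensions. That threshold is sharp, because $|x|^{-n}$ is not locally integrable.

**Method.** Building maps by flowing along vector fields adapted to a logarithmic potential is the idea of [BHS], which rests on Reimann's flows [Rei]. Our new step is to choose the radial profile of each vector field in advance, from the distances that the flow is meant to produce. The error then satisfies a *linear* differential inequality, so no smallness is needed.

## 2. The flow

In this section $M$ is either $\mathbb R^n$ or a closed manifold of constant curvature $\kappa\in\{-1,0,1\}$. Its distance is written $|xy|$. For a finite signed measure $\mu$ and $0<s\le t$, set
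$$P_{s,t}(x)=\int\log\frac{\max(t,|xw|)}{\max(s,|xw|)}\,d\mu(w).$$
Let $0<\alpha\le1$ and $b\ge0$. We say that $\mu$ satisfies $D(\alpha,b,r)$ if
$$P_{s,t}(x)\le(1-\alpha)\log(t/s)+b\qquad\text{for all }x\in M,\ 0<s\le t\le r .$$

**Proposition 5.** *Suppose that $|\mu|(M)\le N$, where $N\ge1$, and that $\mu$ satisfies $D(\alpha,b,r)$. Put*
$$R=3Nr/\alpha,\qquad N(x)=|\mu|(B(x,2R)),\qquad K=\alpha^{-1}(b+6)e^{N/\alpha}.$$
*If $M$ is closed, assume $2R<\min(1,\operatorname{inj}M)$. Then for each $s\in(0,r)$ there is a homeomorphism $F$ of $M$ such that*
$$|x\,F(x)|\le rN(x)/\alpha \tag{1}$$
*and, whenever $0<|xy|\le r$,*
$$\Big|\log\frac{|F(x)F(y)|}{|xy|}-P_{\max(s,|xy|),\,r}(x)\Big|\le K\,N(x). \tag{2}$$

*Proof.* **Step 1: the profiles.** Put
$$T=\log(r/s),\qquad \sigma(x,y)=\log(|xy|/r),\qquad k(\sigma)=\min(T,\max(-\sigma,0)).$$
The function $k$ is nonincreasing and $1$-Lipschitz. We set $k(-\infty)=T$. For $x\in M$, $\sigma\in\mathbb R$ and $\tau\in[0,1]$, define
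$$p_x(\sigma)=\int k\big(\max(\sigma,\sigma(x,w))\big)\,d\mu(w)=P_{re^{-k(\sigma)},\,r}(x),\qquad f_{x,\tau}(\sigma)=\sigma+\tau p_x(\sigma).$$
The number $f_{x,\tau}(\sigma(x,y))$ is the intended logarithmic distance between $x$ and $y$ at time $\tau$. We have $|p_x|\le NT$ and $f_{x,\tau}(0)=0$. Condition $D(\alpha,b,r)$ gives
$$f_{x,\tau}(\sigma')-f_{x,\tau}(\sigma)\ge\alpha(\sigma'-\sigma)-b\qquad(\sigma\le\sigma'). \tag{3}$$
Define
$$\psi_{w,\tau}(\xi)=\inf_{\sigma'\in\mathbb R}\Big[k(\sigma')+\alpha^{-1}\big(f_{w,\tau}(\sigma')-\xi\big)^+\Big].$$
This function is nonincreasing and $\alpha^{-1}$-Lipschitz in $\xi$. It is jointly continuous in $(w,\tau,\xi)$, because $|p_w-p_{\tilde w}|\le N|w\tilde w|/s$. Testing with $\sigma'=0$ and with $\sigma'\to-\infty$ gives
$$0\le\psi_{w,\tau}(\xi)\le\min\big(T,\ \alpha^{-1}\max(-\xi,0)\big). \tag{4}$$
Moreover $\psi_{w,\tau}(\xi)=T$ for $\xi\le-(N+2)T$. Indeed, $k(\sigma')=T$ if $\sigma'\le-T$, and $f_{w,\tau}(\sigma')-\xi\ge T$ otherwise. Finally,
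$$k(\sigma)-b/\alpha\le\psi_{w,\tau}\big(f_{w,\tau}(\sigma)\big)\le k(\sigma). \tag{5}$$
For the upper bound take $\sigma'=\sigma$. For the lower bound use $k(\sigma')\ge k(\sigma)$ when $\sigma'\le\sigma$. When $\sigma'>\sigma$, use (3) and $k(\sigma')\ge k(\sigma)-(\sigma'-\sigma)$.

**Step 2: the flow.** For $p,q\in M$ define $X_{w,\tau}(p,q)\in T_qM$ by
$$X_{w,\tau}(p,q)=\psi_{w,\tau}(\sigma(p,q))\,\nabla_q\tfrac12|pq|^2$$
if $|pq|<r$, and by $0$ otherwise. By (4), $|X_{w,\tau}|\le r/\alpha$. The profile is constant near $-\infty$ and vanishes on $[0,\infty)$. Hence $X_{w,\tau}$ is Lipschitz in $(p,q)$, uniformly in $(w,\tau)$. This Lipschitz constant depends on $s$, and we use it only qualitatively.

We solve
$$\partial_\tau F_\tau(x)=\int X_{w,\tau}\big(F_\tau(w),F_\tau(x)\big)\,d\mu(w),\qquad F_0=\mathrm{id}, \tag{6}$$
by Picard iteration. Let $Y:[0,1]\times M\to M$ be continuous and at bounded distance from the identity. Let $\mathcal TY$ be the flow of the bounded Lipschitz vector field $q\mapsto\int X_{w,\tau}(Y_\tau(w),q)\,d\mu(w)$. Gronwall's inequality gives
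$$\operatorname{dist}_\infty\big((\mathcal TY)_\tau,(\mathcal TY')_\tau\big)\le \mathrm{const}\int_0^\tau\operatorname{dist}_\infty(Y_t,Y'_t)\,dt .$$
So an iterate of $\mathcal T$ is a contraction, and its fixed point solves (6). Each $F_\tau$ is a homeomorphism, being a flow map of a Lipschitz vector field.

Write $x'=F_\tau(x)$, and similarly for other points. We have $|xx'|\le Nr/\alpha=R/3$. Therefore
$$|xw|\ge R\ \Longrightarrow\ |x'w'|\ge R/3\ge r. \tag{7}$$
Thus only $w\in B(x,R)$ contribute to (6), which proves (1) for $F=F_1$.

For $0<|xy|\le R$ define the error
$$e_\tau(x,y)=\sigma(x',y')-f_{x,\tau}(\sigma(x,y)),\qquad E(\tau)=\sup_{0<|xy|\le R}|e_\tau(x,y)| .$$
We have $e_0=0$. The vector field is Lipschitz and $p_x$ is bounded, so $e_\tau(x,y)$ is Lipschitz in $\tau$, uniformly in $(x,y)$. Hence $E$ is finite and continuous. For all $w,x\in M$,
$$\big|\psi_{w,\tau}(\sigma(w',x'))-k(\sigma(w,x))\big|\le(E(\tau)+b)/\alpha . \tag{8}$$
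For $0<|wx|\le R$ this follows from (5) and the Lipschitz bound on $\psi_{w,\tau}$. For $|wx|>R$ both terms vanish, by (7). For $w=x$ both equal $T$.

**Step 3: the effect of one pole.** Fix $\tau$ and $x,y$ with $0<|xy|\le R$. Put $\ell=|x'y'|<2R$, and let $\gamma:[0,\ell]\to M$ be the unit speed shortest geodesic from $x'$ to $y'$. The first variation formula gives
$$\partial_\tau\,\sigma(x',y')=\int I(w)\,d\mu(w),\qquad I(w)=\frac1\ell\Big[\big\langle X_{w,\tau}(w',\gamma(\theta)),\dot\gamma(\theta)\big\rangle\Big]_{\theta=0}^{\theta=\ell}.$$
Fix $w$. Put $\rho(\theta)=|w'\gamma(\theta)|$ and $\Psi(\theta)=\psi_{w,\tau}(\log(\rho(\theta)/r))$. The function in brackets is Lipschitz in $\theta$. Where $\rho\ge r$, both it and $\Psi$ vanish. Where $\rho<r$ it equals $\Psi\cdot(\rho^2/2)'$, and almost everywhere there
$$|\Psi'|\le\frac1{\alpha\rho},\qquad|(\rho^2/2)'|\le\rho,\qquad\Psi\,\big|(\rho^2/2)''-1\big|\le|\kappa|\rho^2\Psi\le\frac1\alpha .$$
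The last estimate uses the Hessian of the squared distance, (4), and $r\le1$ when $\kappa\ne0$. Consequently
$$\Big|I(w)-\frac1\ell\int_0^\ell\Psi\,d\theta\Big|\le\frac2\alpha . \tag{9}$$

Let $\rho_*=\max(\rho(0),\rho(\ell))$, and let $\theta_0$ minimize $\rho$. The triangle inequality gives
$$\rho\le\rho_*+\ell/2\le2\rho_*,\qquad\rho_*\le\rho+\ell,\qquad|\theta-\theta_0|\le2\rho(\theta).$$
Hence $|\log(\rho(\theta)/\rho_*)|\le\log(3\ell/|\theta-\theta_0|)$. The mean of the right side over $[0,\ell]$ is at most $1+\log6<3$. Combined with (9) and the monotonicity of $\psi_{w,\tau}$, this yields
$$\Big|I(w)-\min\big\{\psi_{w,\tau}(\sigma(w',x')),\ \psi_{w,\tau}(\sigma(w',y'))\big\}\Big|\le5/\alpha .$$
By (8), this minimum is within $(E(\tau)+b)/\alpha$ of $k(\max(\sigma(w,x),\sigma(w,y)))$. The numbers $\max(|wx|,|wy|)$ and $\max(|wx|,|xy|)$ differ by a factor of at most $2$. Therefore
$$\Big|I(w)-k\big(\max(\sigma(x,y),\sigma(x,w))\big)\Big|\le\frac{E(\tau)+b+6}{\alpha}. \tag{10}$$
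If $w\notin B(x,2R)$, both terms on the left vanish, by (7).

**Step 4: conclusion.** Integrating (10) against $|\mu|$ gives
$$|\partial_\tau e_\tau(x,y)|\le\alpha^{-1}\big(E(\tau)+b+6\big)N(x). \tag{11}$$
Thus $E(\tau)\le(N/\alpha)\int_0^\tau(E+b+6)$. Gronwall's inequality gives $E+b+6\le(b+6)e^{N/\alpha}$ on $[0,1]$. Inserting this in (11) gives $|e_1(x,y)|\le KN(x)$, which is (2). ∎

## 3. The conformal factor of a metric in $\mathcal C$

### Results we use

Let $h$ be a smooth metric on $\Sigma$ of constant curvature $\kappa\in\{-1,0,1\}$, with area $1$ if $\kappa=0$. From now on $|xy|$ and $B(x,t)$ refer to $h$. Let $G$ be the Green function with mean zero and
$$-\Delta_xG(x,w)=2\pi\big(\delta_w-dA_h/A_h(\Sigma)\big).$$
For a constant $\bar u$ and a finite signed measure $\mu$ with $\mu(\Sigma)=0$, put
$$u=\bar u+\int G(\cdot,w)\,d\mu(w),\qquad d_{h,u}(x,y)=\inf_{\gamma:\,x\to y}\int_\gamma e^u\,ds_h .$$

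**(F1) Representation** (Reshetnyak and Huber; see [Re, Tr, Fi]). Every BIC metric on $\Sigma$ is the pullback of some $d_{h,u}$ by a homeomorphism. The curvature of $d_{h,u}$ is $\kappa\,dA_h+2\pi\mu$, and its area measure is $e^{2u}dA_h$. Conversely, $d_{h,u}$ is a BIC metric whenever $\mu(\{x\})<1$ for all $x$.

**(F2) Convergence** (Reshetnyak; global form in [CL, Theorem 1.2]). Fix $h$ and let $u_j\to u$ in $L^1$. Suppose that the curvatures of $d_{h,u_j}$ are $\omega_j^1-\omega_j^2$, where the measures $\omega^1_j,\omega_j^2\ge0$ converge weakly and all atoms of $\lim\omega^1_j$ are less than $2\pi$. Then $d_{h,u_j}\to d_{h,u}$ uniformly. (In [CL] the diameters are normalized to $1$. The normalized factors converge there too, so the normalizing constants converge and this form follows.)

**(F3) Smooth compactness.** The metrics $h$ as above with $\operatorname{inj}(h)\ge i>0$ form a $C^\infty$-compact set modulo diffeomorphisms. On this set the function $H(x,w)=G(x,w)+\log|xw|$ is uniformly bounded and uniformly Lipschitz. It depends continuously on $h$ in the supremum norm. These are Mumford's compactness theorem and the standard estimates for Green functions.

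For $0<r\le1$ define the truncated factor and its distance:
$$u_r(x)=\bar u+\int\big[H(x,w)-\log\max(r,|xw|)\big]\,d\mu(w),\qquad d^r=d_{h,u_r}. \tag{12}$$
Then
$$u=u_r+\int\log^+\frac r{|\cdot\,w|}\,d\mu(w),\qquad u_s-u_r=P_{s,r}\quad(s\le r), \tag{13}$$
$$\operatorname{Lip}(u_r)\le C/r,\qquad|u_r-\bar u|\le C(1+|\log r|). \tag{14}$$
Here $C$ depends only on $\Sigma$, a lower bound for $\operatorname{inj}(h)$ and an upper bound for $|\mu|(\Sigma)$.

### From isoperimetry to condition $D$

In the rest of Sections 3–5, constants depend only on $\Sigma,\Omega,A,c,\lambda$, and $C$ may change from line to line.

**Proposition 6.** *There are constants $r_1\in(0,\frac12]$, $N\ge1$, $\alpha\in(0,1]$ and $b\ge0$ such that every $d\in\mathcal C$ is isometric to some $d_{h,u}$ satisfying*
$$\operatorname{inj}(h)\ge3r_1,\qquad|\mu|(\Sigma)\le N,\qquad|\bar u|\le N,\qquad D(\alpha,b,r_1). \tag{15}$$

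*Proof.* By (F1) we may assume $d=d_{h,u}$. Then $|\mu|(\Sigma)\le\Omega/2\pi+|\chi(\Sigma)|$.

**Step 1: the injectivity radius.** If $\kappa=1$ there is nothing to prove, so let $\kappa\le0$. A $d$-shortest noncontractible loop is simple, so by (C3) all noncontractible loops have $d$-length at least $c$. Let $\hat\Sigma$ be $\Sigma$ if it is orientable, and its orientation cover otherwise. The same length bound holds on $\hat\Sigma$, whose $d$-area is at most $2A$.

If $\operatorname{inj}(h)$ is small, $\hat\Sigma$ has a short simple closed $h$-geodesic. It therefore contains an essential annulus conformal to $(0,T)\times\mathbb R/2\pi\mathbb Z$, where $T\to\infty$ as $\operatorname{inj}(h)\to0$. For $\kappa=-1$ this is the collar lemma; for $\kappa=0$, cut the torus along the geodesic. Each circle of the annulus has $d$-length at least $c$. Cauchy–Schwarz gives $c^2T\le4\pi A$. This bounds $\operatorname{inj}(h)$ below and fixes $r_1$.

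**Step 2: decay of area.** If $\Sigma$ is the sphere, we first apply a Möbius transformation so that the area measure of $d$ has barycentre $0\in\mathbb R^3$ (Hersch's lemma [He]). Since $\cos1>\frac12$, a cap of radius at most $1$ then has at most twice the $d$-area of its complement.

Fix $x$. For $t\le2r_1$ put
$$a(t)=\int_{B(x,t)}e^{2u}dA_h,\qquad\ell(t)=\int_{\partial B(x,t)}e^u\,ds_h .$$
We claim that
$$a(t)\le\Lambda\,\ell(t)^2,\qquad\Lambda=\max(1,\,2\lambda,\,A/c^2). \tag{16}$$
This is clear if $\ell(t)\ge c$. Otherwise the circle, whose $d$-length is at most $\ell(t)$, bounds a disc of area at most $\lambda\ell(t)^2$. That disc is either $\bar B(x,t)$ or, on the sphere only, the complement of $B(x,t)$. In both cases (16) follows.

The function $a$ is positive and absolutely continuous. Cauchy–Schwarz gives $\ell(t)^2\le8t\,a'(t)$ for almost every $t$. With $\alpha=1/(16\Lambda)$ we obtain
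$$a(s)\le(s/t)^{2\alpha}a(t)\qquad(0<s\le t\le2r_1). \tag{17}$$

**Step 3: area and the truncated factor.** We show that
$$C^{-1}t^2e^{2u_t(x)}\le a(t)\le Ct^2e^{2u_t(x)}\qquad(0<t\le r_1). \tag{18}$$
For every $w$, the mean of $\log^+(t/|\cdot w|)$ over $B(x,t)$ is at most an absolute constant. By (13) and (14), the mean of $u$ over $B(x,t)$ is therefore at least $u_t(x)-C$. Jensen's inequality gives the lower bound.

For the upper bound we select a good circle, in the spirit of Cartan's lemma. The function
$$t'\longmapsto\int\log^+\frac t{\big|\,t'-|xw|\,\big|}\,d|\mu|(w)$$
has mean at most $2|\mu|(\Sigma)$ on $[t,2t]$. Choose $t'\in[t,2t]$ where it is at most $2|\mu|(\Sigma)$. For $y\in\partial B(x,t')$ we have $|yw|\ge\big|t'-|xw|\big|$. So (13) and (14) give $u(y)\le u_t(x)+C$. By (16),
$$a(t)\le a(t')\le\Lambda\,\ell(t')^2\le Ct^2e^{2u_t(x)}.$$

**Step 4.** By (17) and (18),
$$u_s(x)-u_t(x)\le(1-\alpha)\log(t/s)+b\qquad(0<s\le t\le r_1)$$
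for a constant $b$. By (13) this is $D(\alpha,b,r_1)$.

By (18) and (14), every ball $B(x,r_1)$ has $d$-area comparable to $e^{2\bar u}$. A bounded number of such balls cover $\Sigma$, so (C2) bounds $|\bar u|$. It remains to take $N$ large enough. ∎

## 4. Removing the small scales

Call a metric on $\Sigma$ *admissible* if it is a length metric inducing the topology. For admissible $d$ and $d'$, put
$$\operatorname{dis}(d,d';x)=\limsup_{y\to x}\Big|\log\frac{d'(x,y)}{d(x,y)}\Big| .$$
This quantity satisfies the triangle inequality in the two metrics.

**Lemma 7.**

*(i) If $\operatorname{dis}(d,d';\cdot)\le\epsilon$ along a curve, its lengths in $d$ and $d'$ differ by a factor of at most $e^\epsilon$. If this bound holds on all of $\Sigma$, then $e^{-\epsilon}d\le d'\le e^\epsilon d$.*

*(ii) Let $d_j\to d$ and $d'_j\to d'$ uniformly, all these metrics being admissible. Suppose that $\operatorname{dis}(d_j,d_j';\cdot)\le\epsilon$ on an open set $U$ for all large $j$. Then each $x\in U$ has a neighbourhood on which $e^{-\epsilon}d_j\le d'_j\le e^\epsilon d_j$ for all large $j$. The same inequalities hold there for $d$ and $d'$.*

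*Proof.* (i) Let $\gamma$ be the curve and let $\eta>0$. For each $t$ and all $t'$ near $t$,
$$d'(\gamma(t),\gamma(t'))\le e^{\epsilon+\eta}d(\gamma(t),\gamma(t')).$$
By compactness (Cousin's lemma), every subdivision has a refinement whose consecutive points satisfy this inequality. Sum, let $\eta\to0$, and exchange $d$ and $d'$.

(ii) Choose a neighbourhood of $x$ whose diameter is less than half its distance from $\Sigma\setminus U$, for both $d$ and $d'$. For large $j$, all $d_j$-shortest and $d_j'$-shortest paths between its points stay in $U$. Apply (i). ∎

**Proposition 8.** *Let $(h,u)$ satisfy (15), and put $r_0=\alpha r_1/(6N)$. Then $d=d_{h,u}$ is a BIC metric. For each $r\in(0,r_0]$ there is a homeomorphism $F$ of $\Sigma$ such that, for all $x$,*
$$|x\,F(x)|\le Cr,\qquad\operatorname{dis}(d,F^*d^r;x)\le C\,|\mu|(B(x,Cr)).$$

*Proof.* As $s\to0$, the ratio $P_{s,r}(x)/\log(r/s)$ tends to $\mu(\{x\})$. Hence $\mu(\{x\})\le1-\alpha$, and $d$ is a BIC metric by (F1).

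Next we show that $d^s\to d$ uniformly as $s\to0$. By (13), $u_s\to u$ in $L^1$. Let $\zeta_{w,s}$ be $s^{-1}$ times the length measure on $\partial B(w,s)$. The function $\Delta\log|\cdot w|$ is bounded on $B(w,r_1)\setminus\{w\}$, so (13) gives
$$-\Delta u_s=\int\zeta_{w,s}\,d\mu^+(w)-\int\zeta_{w,s}\,d\mu^-(w)+O(s^2),$$
with the error measured in total variation. The two integrals converge weakly to $2\pi\mu^+$ and $2\pi\mu^-$. The atoms of $2\pi\mu^+$ are less than $2\pi$, so (F2) applies.

Let $F^s$ be the map given by Proposition 5, which applies because $2R\le r_1$. The functions $u_s$ and $u_r$ are continuous. So, as $y\to x$,
$$\log\frac{d^r(F^s(x),F^s(y))}{d^s(x,y)}=u_r(F^s(x))-u_s(x)+\log\frac{|F^s(x)F^s(y)|}{|xy|}+o(1).$$
By (1) and (14), $|u_r(F^s(x))-u_r(x)|\le CN(x)$. Together with (2) and (13), this gives
$$\operatorname{dis}\big(d^s,(F^s)^*d^r;x\big)\le C\,|\mu|(B(x,2R)). \tag{19}$$
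By Lemma 7(i), the maps $F^s:(\Sigma,d^s)\to(\Sigma,d^r)$ are $e^{CN}$-bi-Lipschitz.

Since $d^s\to d$ uniformly, the Arzelà–Ascoli theorem gives $s_j\to0$ such that $F^{s_j}$ converges uniformly to a map $F$. This map is surjective and $e^{CN}$-bi-Lipschitz from $(\Sigma,d)$ to $(\Sigma,d^r)$, so it is a homeomorphism. The displacement bound passes to the limit. Finally, apply Lemma 7(ii) to (19) with $U=B(x,R)$. It gives $\operatorname{dis}(d,F^*d^r;x)\le C|\mu|(B(x,3R))$. ∎

## 5. Proofs of the results on surfaces

### Proof of Theorem 3

Let $d\in\mathcal C$. By Propositions 6 and 8 and Lemma 7(i), $(\Sigma,d)$ is uniformly bi-Lipschitz to $(\Sigma,d^{r_0})$. By (14) and (15), $|u_{r_0}|\le C$, so $d^{r_0}$ is uniformly comparable to the distance of $h$. By (F3), $(\Sigma,h)$ is uniformly bi-Lipschitz to $(\Sigma,g_0)$.

Conversely, $g_0$ satisfies (C2) and (C3) with some constants $A_0,c_0,\lambda_0$. A metric that is $L$-bi-Lipschitz to $g_0$ satisfies them with $L^2A_0$, $c_0/L$ and $L^4\lambda_0$. ∎

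### Proof of Theorem 1

**Step 1: the limit.** By Proposition 6 we may assume that $d_m=d_{h_m,u_m}$, where $(h_m,u_m)$ satisfies (15). Using (F3), pull back by diffeomorphisms and pass to a subsequence so that

* $h_m\to h$ smoothly and $\bar u_m\to\bar u$;
* $\mu_m\to\mu$ and $|\omega_m|\to\nu$ weakly.

Then $\omega_m\to\omega:=\kappa\,dA_h+2\pi\mu$ weakly, $|\omega|\le\nu$, and $\nu(\Sigma)\le\Omega$. Define $u$ from $h$, $\bar u$ and $\mu$.

For fixed $r$, the kernels in (12) converge uniformly to a continuous kernel. Hence $(u_m)_r\to u_r$ uniformly. By (13), condition $D(\alpha,b,r_1)$ passes to the limit, so $(h,u)$ satisfies (15). Thus $d=d_{h,u}$ is a BIC metric with curvature $\omega$.

**Step 2: the maps.** For fixed $r$, the ratio $d_m^r/d^r$ tends to $1$ uniformly off the diagonal. So we can choose $r_m\to0$ and $\epsilon_m\to0$ such that
$$e^{-\epsilon_m}d^{r_m}\le d_m^{r_m}\le e^{\epsilon_m}d^{r_m}.$$
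Discarding finitely many terms, we may assume $r_m\le r_0$ and $\epsilon_m\le1$. Let $F_m$ and $\hat F_m$ be the maps of Proposition 8 at scale $r_m$, for $(h,u)$ and $(h_m,u_m)$ respectively. Set
$$\varphi_m=\hat F_m^{-1}\circ F_m .$$
These maps move points by at most $Cr_m$. They therefore converge uniformly to the identity, which proves (b).

Compare successively the metrics
$$d,\qquad F_m^*d^{r_m},\qquad F_m^*d_m^{r_m}=\varphi_m^*\hat F_m^*d_m^{r_m},\qquad\varphi_m^*d_m=\tilde d_m .$$
This gives
$$\operatorname{dis}(d,\tilde d_m;y)\le\epsilon_m+C\,(|\mu|+|\mu_m|)\big(B(y,Cr_m)\big). \tag{20}$$
By Lemma 7(i), $C^{-1}d\le\tilde d_m\le Cd$.

We have $2\pi|\mu_m|\le|\omega_m|+dA_{h_m}$ and $2\pi|\mu|\le\nu+dA_h$. Hence every closed ball $\bar B$ satisfies
$$\limsup_m\,(|\mu|+|\mu_m|)(\bar B)\le\nu(\bar B)+A_h(\bar B).$$
Applying this to small balls about $x$, we obtain from (20):

$(*)$ *For each $x$ and $\eta>0$, there is a neighbourhood of $x$ on which $\operatorname{dis}(d,\tilde d_m;\cdot)\le C\nu(\{x\})+\eta$ for all large $m$.*

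**Step 3: uniform convergence.** Fix $\eta>0$. The set $S=\{x:C\nu(\{x\})\ge\eta\}$ is finite; let $q$ be its cardinality. Take $\rho$ so small that the closed $d$-balls of radius $\rho$ about the points of $S$ are disjoint. Let $W$ be the union of the corresponding open balls. By $(*)$ and compactness, $\operatorname{dis}(d,\tilde d_m;\cdot)\le2\eta$ on $\Sigma\setminus W$ for large $m$.

Given a path, follow it until it first meets one of the closed balls, jump to its last point in that ball, and continue in the same way. This produces arcs outside $W$ and at most $q$ jumps. Each jump has size at most $2\rho$ for $d$ and at most $2C\rho$ for $\tilde d_m$. Apply this to shortest paths of each metric and use Lemma 7(i). For large $m$ we get
$$\tilde d_m\le e^{2\eta}d+2Cq\rho,\qquad d\le e^{2\eta}\tilde d_m+2q\rho .$$
Let $m\to\infty$, then $\rho\to0$, then $\eta\to0$. This proves (a). Statement (c) now follows from $(*)$ and Lemma 7(ii).

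**Step 4: lengths and areas.** The atoms of $\nu$ form a countable set, which has zero area. By (a), the area measure of $\tilde d_m$ has a density $J_m\le C^2$ with respect to that of $d$. Fix $\eta>0$. By (c), the complement of the atoms is covered by countably many open sets, on each of which $|\log J_m|\le2\eta$ almost everywhere for all large $m$. Thus $J_m\to1$ almost everywhere, and hence in $L^1$.

By (a), $d$ and $\tilde d_m$ have the same rectifiable curves. Parametrize such a curve by $d$-arclength. The preimage of any point has measure zero, hence so does the preimage of the atoms. The $\tilde d_m$-speed is at most $C$, and by (c) it tends to $1$ almost everywhere. Dominated convergence completes the proof of (d).

**Step 5: $d\in\mathcal C$.** Condition (C1) follows from $|\omega|\le\nu$, and (C2) follows from (d). Let $\gamma$ be a Jordan curve of $d$-length $\ell<c$. Its $\tilde d_m$-lengths $\ell_m$ tend to $\ell$. So for large $m$ it bounds a disc of $\tilde d_m$-area at most $\lambda\ell_m^2$. Since $\gamma$ bounds at most two discs, one of them occurs infinitely often. By (d), that disc has $d$-area at most $\lambda\ell^2$. ∎

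### Proof of Corollary 2

By (a) and (b), for every $x$ and $\rho>0$,
$$\nu(\{x\})\le\liminf_m|\tilde\omega_m|\big(B_d(x,\rho/2)\big)\le\liminf_m|\tilde\omega_m|\big(B_{\tilde d_m}(x,\rho)\big).$$
So every atom of $\nu$ is at most $\Theta$. Cover the diagonal of $\Sigma\times\Sigma$ by finitely many open sets $U\times U$ as in (c). Outside their union $d$ is bounded below, so there $\tilde d_m/d\to1$ uniformly by (a). Now let $\eta\to0$. ∎

## 6. Comparison with earlier results, and sharpness

**Theorem 1 implies Debin's theorem.** Let $d\in\mathcal M_\Sigma(A,c,\varepsilon,\delta)$. The preliminary estimates in [De, §3.1 and §4.1] give a uniform bound $|\omega|(\Sigma)\le\Omega$. They also show that the total area is at least $\delta\varepsilon^2/32$, and that balls of radius $t$ have area at most $(2\pi+\Omega)t^2/2$.

A Jordan curve of length $\ell<c$ lies in a closed ball of radius $\ell/2$. This ball is a disc, so the curve bounds a disc inside it. Hence (C3) holds with $\lambda=(2\pi+\Omega)/8$, and Debin's class lies in a class $\mathcal C$.

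Every homeomorphism of $\Sigma$ is a uniform limit of diffeomorphisms [Mu]. Replacing $\varphi_m$ by a diffeomorphism within $d_m$-distance $1/m$ preserves the uniform convergence in (a). This is Debin's statement.

**Burago's condition implies (C3).** This follows from Alexandrov's isoperimetric inequality $\ell^2\ge2(2\pi-\omega^+(D))\operatorname{Area}(D)$ for a disc $D$ with boundary length $\ell$; see [Re].

**The new classes are strictly larger.** We use the box example of [De, §2.2]. In a fixed flat torus, replace a square of side $t$ by the other five faces of a cube. The total absolute curvature is $4\pi$. By scaling, these surfaces are bi-Lipschitz to the flat torus with a constant independent of $t$. So they lie in one class $\mathcal C$.

As $t\to0$, positive curvature $2\pi$ concentrates at a point. This violates Debin's first condition, Burago's condition, and the concentration hypothesis of Chen and Li. With $j$ cubes shrinking to the same point, the concentrating positive curvature is $2\pi j$. The classes $\mathcal C$ also allow cone angles below $\pi$, which Debin's second condition excludes.

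**The linear order in (c) is optimal.** Let $d$ be polyhedral, with a vertex $x$ of curvature $\beta\in(0,\pi]$. Round off every vertex by a fixed smooth cap with curvature of one sign, scaled by $1/m$. The resulting smooth metrics lie in one class $\mathcal C$ and converge to $d$, with $\nu(\{x\})=\beta$.

Suppose a homeomorphism onto a smooth surface is $L$-bi-Lipschitz near $x$. The image of the circle of radius $t$ about $x$ has length at most $L(2\pi-\beta)t$, and it surrounds a ball of radius $t/L$. Letting $t\to0$ gives $L^2\ge2\pi/(2\pi-\beta)$. Therefore
$$\log L\ge\frac{\beta}{4\pi}=\frac{\nu(\{x\})}{4\pi}.$$
In particular, Lipschitz convergence can fail when curvature concentrates. We make no claim that our constant $C$ is optimal.

## 7. Proof of Theorem 4

The kernel defining $P_{s,t}$ takes values in $[0,\log(t/s)]$. So $\mu$ satisfies $D(\alpha,0,r)$ for every $r$. Put
$$u_t(x)=-\int\log\max(t,|x-w|)\,d\mu(w).$$
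Then $P_{s,t}=u_s-u_t$ and $\operatorname{Lip}(u_t)\le N/t$. Also $u_t\to u$ almost everywhere as $t\to0$.

For $j\ge2$, let $F_j$ be given by Proposition 5 with $s=1/j$ and $r=j$. Put $\Phi_j=e^{u_j(0)}(F_j-F_j(0))$. Since $KN=\log L$, for $0<|x-y|\le j$ we have
$$\Big|\log\frac{|\Phi_j(x)-\Phi_j(y)|}{|x-y|}-u_{\max(1/j,\,|x-y|)}(x)\Big|\le\log L+\frac{N|x|}j .$$
For $t\le1$, condition $D$ gives $t\,e^{u_{\max(1/j,t)}(x)}\le t^\alpha e^{u_1(x)}$. So the maps $\Phi_j$ are locally uniformly Hölder, and they fix $0$. A subsequence converges locally uniformly to a map $\Phi$ satisfying
$$L^{-1}e^{u_{|x-y|}(x)}\le\frac{|\Phi(x)-\Phi(y)|}{|x-y|}\le L\,e^{u_{|x-y|}(x)}\qquad(x\ne y). \tag{21}$$

Thus $\Phi$ is continuous and injective. It is proper, because $te^{u_t(0)}\ge t^\alpha e^{u_1(0)}$ for $t\ge1$. By invariance of domain it is a homeomorphism of $\mathbb R^n$. By (21) its linear dilatation is at most $L^2$ everywhere. So $\Phi$ is quasiconformal, and in particular differentiable almost everywhere. Letting $y\to x$ in (21) finishes the proof. ∎
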